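\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\orb}{\overline{\mathcal{O}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Disjointness from all minimal systems]
{A short proof of the characterization of systems disjoint from all minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Huang, Shao, Xu and Ye proved that a topological dynamical system $(X,T)$ is
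disjoint from all minimal systems if and only if $X$ is the closure of a
countable union of minimal subsets, each disjoint from $X$. We give a short,
self-contained proof of both implications. Sufficiency, for which the original
proof develops a theory of orders of quasifactors, is obtained by composing
two joinings and evaluating the result on the diagonal. Necessity is obtained
from one induction on words.

The same method shows that $(X,T)$ is disjoint from all minimal systems if and
only if every non-empty open set meets two subsystems which are disjoint from
each other. The countability theorem for pairwise disjoint quasifactors
follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Disjointness was proposed by Furstenberg \cite{Fur67} as a dynamical version
of coprimality: two systems are disjoint when the only way to run them side by
side is to run them independently. One of his problems asks which topological
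systems are disjoint from every minimal system. Huang, Shao, Xu and Ye
\cite{HSXY} showed that it is enough to test a system against its own minimal
subsets. The purpose of this note is to give an elementary proof of their
theorem.

\subsection{Background}

By a \emph{system} $(X,T)$ we mean a non-empty compact metric space $X$ with
a homeomorphism $T$. A \emph{joining} of $(X,T)$ and $(Y,S)$ is a closed
$T\times S$-invariant set $J\subset X\times Y$ whose projections are all of
$X$ and all of $Y$. The systems are \emph{disjoint}, written $X\perp Y$, when
they have no joining other than $X\times Y$. The word ``disjoint'' always has
this meaning below; in particular, disjoint subsystems may overlap as sets. We
write $X\perp\M$ when $X\perp Y$ for every minimal system $Y$.

The first examples with $X\perp\M$, among them the full shifts, appear in
\cite{Fur67}. Huang and Ye \cite{HY05} proved that $X\perp\M$ forces the
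minimal points to be dense. For transitive systems, a sufficient condition was
found by Oprocha \cite{Opr19} and shown to be necessary by Huang, Shao and Ye
\cite{HSY20}. That condition still quantifies over all minimal systems. An
intrinsic criterion, valid without transitivity, was obtained in \cite{HSXY}.
It was motivated by the description of the automorphisms disjoint from all
ergodic ones, due to G\'orska, Lema\'nczyk and de la Rue \cite{GLR24}; see
also Glasner and Weiss \cite{GW24}.

\subsection{Main results}

We reprove the following statement, which is \cite[Theorem A]{HSXY}.

\begin{thmA}[Huang--Shao--Xu--Ye]
A system $(X,T)$ satisfies $X\perp\M$ if and only if there are minimal subsets
$M_i\subset X$, $i\in\N$, such that $\overline{\bigcup_{i}M_i}=X$ and
$X\perp M_i$ for every $i$.
\end{thmA}

The main work in \cite{HSXY} is the ``if'' part. There a joining with a
minimal system $Y$ is converted, through continuity points of semicontinuous
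maps and almost one-to-one extensions, into subsystems of the hyperspace
$2^Y$. An integer-valued order is attached to these subsystems, a residual set
of orbit closures is selected, and a contradiction is drawn from the
separability of $C(Y)$. A shorter argument is given in \cite[Section 6.2]{HSXY}
for transitive $X$ only. We know of no other proof of the general case; the
recent papers \cite{LY26,Wu26} quote it from \cite{HSXY}.

Our proof uses none of these tools. It rests on a statement about a single
minimal subset (Proposition \ref{prop-absorb}):
\begin{quote}
\emph{If $M\subset X$ is minimal and $X\perp M$, then every joining of $X$
with a minimal system $Y$ contains $M\times Y$.}
\end{quote}
The ``if'' part follows by taking a closure. The two ingredients of this
statement have counterparts in different parts of \cite{HSXY}. Our Lemma
\ref{lem-meet} is the standard composition of joinings, and a hyperspace form
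of it is \cite[Lemma 5.2]{HSXY}. The fact that minimal subsets of a product
can be translated in one coordinate is \cite[Lemma 6.2]{HSXY}, where it serves
the transitive case. The new step is to compose the given joining with a
minimal subset of $M\times Y$ and to look at a diagonal point $(m,m)$.

The ``only if'' part is the density theorem of Huang and Ye
\cite[Theorem 4.3]{HY05}, which is quoted in \cite{HSXY}. We prove it as well,
so that nothing is left to the literature. For this we adapt the block
construction of Hahn and Katznelson \cite{HK67}, in the way it was used by
Pavlov \cite{Pav23} to prescribe a minimal sequence along a sparse set. That a
minimal sequence can be prescribed along any set which is not piecewise
syndetic goes back to Glasner and Weiss \cite{GW83}; see also \cite{KLMPR}.

Lemma \ref{lem-meet} also yields two further characterizations.

\begin{thmAp}
For a system $(X,T)$ the following conditions are equivalent.
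\begin{enumerate}
\item $X\perp\M$.
\item For every non-empty open $U\subset X$ there are subsystems $A$ and $B$
of $X$, both meeting $U$, with $A\perp B$.
\item For every minimal system $Y$, the intersection of two joinings of $X$
and $Y$ is again a joining.
\end{enumerate}
\end{thmAp}

From this we deduce the ``if'' parts of Theorems B and C of \cite{HSXY} under
weaker hypotheses, and the countability theorem for quasifactors
\cite[Theorem E]{HSXY}. We do not revisit the ``only if'' parts of Theorems B
and C, or the results of \cite{HSXY} on distal systems.

\subsection{Some examples}

Condition (2) of Theorem A$'$ is easy to check in two familiar cases.

\begin{exam}
In the full shift $\{0,1\}^{\Z}$, a cylinder defined by a word $u$ contains
the periodic points obtained by repeating $u$ and by repeating $u0$. Their
periods are coprime, so their orbits are disjoint systems. We recover
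Furstenberg's result that the full shift is disjoint from all minimal systems.
\end{exam}

\begin{exam}
Let $T(x,y)=(x,x+y)$ on $\T^2$. Any non-empty open set meets two circles
$\{a\}\times\T$ and $\{b\}\times\T$ with $1,a,b$ rationally independent. The
product of these two rotations is minimal, so they are disjoint. Hence
$\T^2\perp\M$, as is also shown in \cite{HSXY}.
\end{exam}

\subsection*{Organization of the paper}

Section \ref{sec-pre} fixes notation. Sections \ref{sec-join} and
\ref{sec-dense} each prove one proposition, and these give the two halves of
Theorem A in Section \ref{sec-A}. Theorem A$'$ and its corollaries are in
Section \ref{sec-Ap}, which is not needed for Theorem A. Section
\ref{sec-open} contains two questions.

\section{Preliminaries}\label{sec-pre}

A \emph{subsystem} of $(X,T)$ is a non-empty closed set $A$ with $TA=A$. It is
\emph{minimal} if it contains no smaller subsystem, and its points are then
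called \emph{minimal points}. The orbit closure of $x$ is denoted by
$\orb(x)$. For $J\subset X\times Y$ and $x\in X$ we put
\[
J[x]=\{y\in Y:(x,y)\in J\}.
\]
Apart from compactness, we use only the following textbook facts.

\begin{itemize}
\item[(F1)] Every system has a minimal subset. Consequently, the closure of
any forward orbit contains a minimal set, and in a minimal system all forward
orbits are dense.
\item[(F2)] A minimal set which meets a closed invariant set is contained in
it.
\item[(F3)] If $Y$ is minimal, then every subsystem of $X\times Y$ projects
onto $Y$. Hence a closed invariant set $J\subset X\times Y$ is a joining as
soon as $J[x]\neq\emptyset$ for all $x\in X$.
\end{itemize}

\section{Joinings and minimal subsets}\label{sec-join}

This section contains the whole argument for the ``if'' part of Theorem A.

\begin{lem}\label{lem-meet}
Let $X,Z,Y$ be systems with $X\perp Z$. If $J$ is a joining of $X$ and $Y$,
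and $K$ is a joining of $Z$ and $Y$, then $J[x]\cap K[z]\neq\emptyset$ for all
$x\in X$ and $z\in Z$.
\end{lem}

\begin{proof}
The set
\[
R=\{(x,z)\in X\times Z: J[x]\cap K[z]\neq\emptyset\}
\]
is closed and invariant, being a projection of the compact invariant set
$\{(x,z,y):(x,y)\in J,\ (z,y)\in K\}$. Given $x$, choose $y\in J[x]$ and then
$z$ with $y\in K[z]$. This shows that $R$ projects onto $X$, and by symmetry
it projects onto $Z$. So $R$ is a joining, and $R=X\times Z$.
\end{proof}

\begin{prop}\label{prop-absorb}
Let $M$ be a minimal subset of $(X,T)$ with $X\perp M$, and let $(Y,S)$ be a
minimal system. Then every joining $J$ of $X$ and $Y$ contains $M\times Y$.
\end{prop}

\begin{proof}
Fix $m\in M$, and let $N$ be any minimal subset of $M\times Y$. By (F3), $N$
is a joining of $M$ and $Y$. Lemma \ref{lem-meet}, applied with $Z=M$, $K=N$
and $x=z=m$, gives $J[m]\cap N[m]\neq\emptyset$. Thus $N$ meets $J$, and
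$N\subset J$ by (F2). So $J$ contains all minimal subsets of $M\times Y$.

Now take one such subset $N$ and a point $y\in N[m]$. For each $k\geq0$ the
map $\id\times S^k$ commutes with $T\times S$, so $(\id\times S^k)N$ is also a
minimal subset of $M\times Y$. Therefore $(m,S^ky)\in J$ for all $k\geq 0$. As
$J$ is closed and the forward orbit of $y$ is dense, $\{m\}\times Y\subset J$.
\end{proof}

\section{Density of minimal points}\label{sec-dense}

In this section we construct a minimal subshift which detects an open set
lying away from the minimal points. The shift on $\{0,1\}^{\Z}$ is
$(\sigma y)_i=y_{i+1}$.

\begin{prop}\label{prop-dense}
Let $(X,T)$ be a system, and let $U\subset X$ be a non-empty open set such
that $\overline U$ contains no minimal point. Then there is a minimal subshift
$Y\subset\{0,1\}^{\Z}$ with $X\not\perp Y$.
\end{prop}

\begin{proof}
For $L\in\N$, the open set $G=\bigcap_{0\le i<L}T^{-i}(X\setminus\overline U)$
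contains every minimal set. By (F1) the sets $T^{-t}G$, $t\geq0$, cover $X$.
By compactness there is $C(L)\in\N$ such that
\begin{equation}\label{eq-gap}
\text{for each $x\in X$ there is $t\in[0,C(L)]$ with $T^ix\notin U$ for
$t\le i<t+L$.}
\end{equation}

We define sets $W_n$ of words of length $r_n$, starting from $r_0=1$ and
$W_0=\{0,1\}$. Given $W_n$, put $L_n=(|W_n|+1)r_n$ and choose a multiple
$r_{n+1}$ of $r_n$ with $r_{n+1}\geq C(L_n)+L_n$. Let $W_{n+1}$ consist of all
concatenations of $r_{n+1}/r_n$ words of $W_n$ in which every word of $W_n$ is
used at least once.

\medskip
\noindent\textbf{Claim.} \emph{For all $n\ge0$ and $x\in X$ there is a word
$w_0\cdots w_{r_n-1}\in W_n$ such that $w_i=0$ whenever $0\le i<r_n$ and
$T^ix\in U$.}

\begin{proof}[Proof of Claim]
For $n=0$ take the word $0$. Assume the claim for $n$, fix $x$, and cut
$[0,r_{n+1})$ into the blocks $[jr_n,(j+1)r_n)$. The interval $[t,t+L_n)$
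given by \eqref{eq-gap} lies in $[0,r_{n+1})$ and contains at least $|W_n|$
whole blocks. On $|W_n|$ of these, write the words of $W_n$, one on each. On
every other block $[jr_n,(j+1)r_n)$, write the word that the claim for $n$
assigns to $T^{jr_n}x$. The result lies in $W_{n+1}$ and is as required.
\end{proof}

Let $Y$ be the closed invariant set of those $y\in\{0,1\}^{\Z}$ each of whose
finite subwords occurs in some word of $\bigcup_nW_n$. Put
\[
J=\{(x,y)\in X\times Y: y_i=0 \text{ for all $i\in\Z$ with } T^ix\in U\}.
\]
This set is invariant, and it is closed because $U$ is open. Given $x\in X$,
let $s_n=\lfloor r_n/2\rfloor$. Apply the Claim to $T^{-s_n}x$, write the
resulting word on $[-s_n,r_n-s_n)$, and extend it by zeros. Since
$r_n\to\infty$, any limit point of these sequences belongs to $J[x]$. Thus
$J[x]\ne\emptyset$ for all $x$, and in particular $Y\neq\emptyset$.

If a word $u$ occurs in some word of $W_n$, then it occurs in all words of
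$W_{n+1}$. A subword of length $2r_{n+1}$ of a point of $Y$ occurs in a
concatenation of words of $W_{n+1}$, so it contains a whole word of $W_{n+1}$.
Hence $u$ occurs in every point of $Y$. It follows that $Y$ is minimal and,
taking $u=1$, that $V=\{y\in Y:y_0=1\}$ is non-empty. By (F3), $J$ is a
joining. It misses $U\times V$, so $X\not\perp Y$.
\end{proof}

\section{Proof of Theorem A}\label{sec-A}

\begin{proof}[Proof of Theorem A]
Suppose that the minimal sets $M_i$ have dense union and that $X\perp M_i$ for
all $i$. Let $J$ be a joining of $X$ with a minimal system $Y$. By Proposition
\ref{prop-absorb}, $J$ contains $\bigcup_iM_i\times Y$. Since $J$ is closed,
$J=X\times Y$. Thus $X\perp\M$.

Conversely, suppose that $X\perp\M$. If the minimal points were not dense,
some non-empty open set would have none of them in its closure, contrary to
Proposition \ref{prop-dense}. Since $X$ has a countable base, we can choose a
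dense sequence $(x_i)_{i\in\N}$ of minimal points, with repetitions allowed.
The sets $M_i=\orb(x_i)$ are minimal, have dense union, and satisfy
$X\perp M_i$ by hypothesis.
\end{proof}

\begin{rem}
It is noted in \cite{HSXY} that the theorem also holds for continuous maps,
with invariance meaning $TA\subset A$. Our proof covers this case. Section
\ref{sec-join} is unchanged. In Section \ref{sec-dense} one uses the one-sided
shift and takes $s_n=0$.
\end{rem}

\begin{rem}
Section \ref{sec-join} makes no use of a metric or of countability. Replacing
$S^k$ by an arbitrary group element, we see that the ``if'' part of Theorem A
holds for actions of any abelian group on compact Hausdorff spaces, with any
family of minimal sets $M_i$.
\end{rem}

\section{Proof of Theorem A$'$ and some consequences}\label{sec-Ap}

\subsection{Proof of Theorem A$'$}

(1) $\Rightarrow$ (2). Take $A=X$, and for $B$ take a set $M_i$ from Theorem A
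which meets $U$.

(2) $\Rightarrow$ (3). Let $J$ and $K$ be joinings of $X$ with a minimal
system $Y$. As in Lemma \ref{lem-meet}, the set
\[
R=\{(x,x')\in X\times X:J[x]\cap K[x']\neq\emptyset\}
\]
is closed. If $A\perp B$ are subsystems of $X$, then $J\cap(A\times Y)$ and
$K\cap(B\times Y)$ are joinings by (F3), so $A\times B\subset R$ by Lemma
\ref{lem-meet}. By (2), $R$ therefore meets $U\times U$ for every non-empty
open $U$. Being closed, $R$ contains the diagonal. This says that
$(J\cap K)[x]\neq\emptyset$ for all $x$, so $J\cap K$ is a joining by (F3).

(3) $\Rightarrow$ (1). Let $J$ be a joining of $X$ with a minimal system
$(Y,S)$. Each set $J_k=\{(x,y):(x,S^ky)\in J\}$, $k\geq0$, is a joining, and
by (3) so is each finite intersection of these sets. For $x\in X$, compactness
now gives a point $y\in\bigcap_{k\geq0}J_k[x]$. The closed set $J[x]$ contains
the forward orbit of $y$, so $J[x]=Y$. \qed

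\subsection{Two sufficient conditions}

The first corollary contains the ``if'' part of \cite[Theorem C]{HSXY}. There
the set $\Delta_\perp(X)$ below is required to be residual, and all points of
$X$ are required to be minimal.

\begin{cor}
If $\Delta_\perp(X)=\{(x,x'):\orb(x)\perp\orb(x')\}$ is dense in $X\times X$,
then $X\perp\M$.
\end{cor}

\begin{proof}
For $(x,x')\in\Delta_\perp(X)\cap(U\times U)$, the subsystems $\orb(x)$ and
$\orb(x')$ verify condition (2) of Theorem A$'$.
\end{proof}

\begin{cor}\label{cor-two}
Let $X$ be a factor of a system $X^*$. Suppose that $X^*$ has two families of
subsystems, each with dense union, such that every member of the first is
disjoint from every member of the second. Then $X\perp\M$.
\end{cor}

\begin{proof}
Theorem A$'$ gives $X^*\perp\M$. A joining of $X$ and $Y$ other than
$X\times Y$ would pull back to a joining of $X^*$ and $Y$ other than
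$X^*\times Y$.
\end{proof}

This contains the ``if'' part of \cite[Theorem B]{HSXY}. In the notation used
there, one family consists of the sets $M_j$, and the other of the fibres
$\pi^{-1}(z_1)$ with $(z_1,z_2)\in Z^*$. These fibres have dense union because
$\pi$ is open and $Z^*$ is dense. Hypothesis (a) of that theorem is not needed.

\subsection{Pairwise disjoint quasifactors}

Let $2^Y$ be the compact metric space of non-empty closed subsets of $Y$, with
the induced homeomorphism. Its minimal subsystems are the \emph{quasifactors}
of $Y$, and $\{Y\}$ is the \emph{trivial} one. A strengthened form of the next
result is the key step towards Theorem A in \cite{HSXY}. Here the order of
deduction is reversed.

\begin{cor}[{\cite[Theorem E]{HSXY}}]
A family $\Gamma$ of pairwise disjoint non-trivial quasifactors of a minimal
system $Y$ is at most countable.
\end{cor}

\begin{proof}
Fix a countable base of $2^Y$. For each basic open set which meets only
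countably many members of $\Gamma$, discard those members. Only countably many
are discarded in all, so it suffices to show that the remaining family
$\Gamma'$ is empty.

Suppose not, and let $X\subset 2^Y$ be the closure of the union of $\Gamma'$.
A basic open set which meets $X$ meets a member of $\Gamma'$. It therefore
meets uncountably many members of $\Gamma$, and hence two distinct members of
$\Gamma'$. By Theorem A$'$, $X\perp Y$. But $\{(F,y)\in X\times Y:y\in F\}$ is
a joining by (F3). So $F=Y$ for every $F\in X$, which contradicts the
non-triviality of the members of $\Gamma'$.
\end{proof}

\section{Some open questions}\label{sec-open}

The first paragraph of the proof of Proposition \ref{prop-absorb} is valid for
any acting group. The second needs the maps $\id\times S^k$ to commute with
the action, and we do not know how to do without this.

\begin{ques}
Does the ``if'' part of Theorem A hold for actions of every countable group?
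\end{ques}

It is asked in \cite{HSXY} whether $X_1\perp\M$ and $X_2\perp\M$ imply
$X_1\times X_2\perp\M$. Our arguments do not settle this. By Theorem A$'$ it
is equivalent to the following question.

\begin{ques}
If $X_1\perp\M$ and $X_2\perp\M$, does every non-empty open subset of
$X_1\times X_2$ meet two subsystems which are disjoint from each other?
\end{ques}

\end{document}
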